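\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Lop}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\El}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcounter{stepnb}
\newcommand{\firststep}{\setcounter{stepnb}{0}}
\newcommand{\step}[1]{\par\smallskip\noindent\stepcounter{stepnb}\textsc{Step \arabic{stepnb}:} #1.}

\begin{document}

\title[Singular sets for curvature quotient equations]{OPTIMAL SIZE OF THE SINGULAR SET OF CONVEX SOLUTIONS FOR CURVATURE QUOTIENT EQUATIONS}
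\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest possible Hausdorff dimension of the singular set of a convex graph over $\R^n$ with prescribed curvature quotient $\sigma_k/\sigma_l$. The datum is smooth, positive and nondecreasing in the height. For $l\geq1$ and $k-l\geq3$ this dimension is $n-2(k-1)/(k-l)$: the Hausdorff measure of this dimension vanishes on the singular set of every convex viscosity solution, and the dimension is attained with a constant datum. For $k-l\leq2$ the same argument shows that there are no singular points. More generally, we find the optimal dimension of every stratum of flat points of convex subsolutions, both for curvature and for Hessian quotients. The proofs rest on a weighted bound for the $k$-Hessian measure of a convex function, on the geometry of centered sections, and on an estimate of Pogorelov type.
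\end{abstract}

\maketitle

\noindent 2020 \textit{Mathematics Subject Classification:} 35J60, 35B65, 53C42, 52A41.

\noindent\textit{Keywords:} curvature quotient equations; convex solutions; partial regularity; Hausdorff dimension.

\tableofcontents

\section{Introduction and main statements}

Consider the equation of prescribed curvature quotient for the graph of a function $u$ over an open set $\Omega\subseteq\R^n$,
\begin{equation}\label{eq:curv}
F(\kappa[u])=\psi(x,u)\,,\qquad F\doteq\left(\frac{\sigma_k}{\sigma_l}\right)^{\frac1{k-l}}.
\end{equation}
Here $0\leq l<k\leq n$, $k\geq2$, and $\sigma_i$ is the $i$-th elementary symmetric function, with $\sigma_0=1$. The principal curvatures $\kappa[u]$ are the eigenvalues of
\begin{equation}\label{eq:shape}
(1+|Du|^2)^{-1/2}\,G\,D^2u\,G\,,\qquad G=G(Du)\doteq(I+Du\otimes Du)^{-1/2}.
\end{equation}
A $C^2$ function is \emph{admissible} when its principal curvatures lie in the cone $\Gamma_k\doteq\{\sigma_1>0,\dots,\sigma_k>0\}$, where the equation is elliptic. We apply symmetric functions to symmetric matrices through their eigenvalues. Replacing the matrix~\eqref{eq:shape} by $D^2u$ gives the Hessian quotient equation
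\begin{equation}\label{eq:hess}
F(D^2u)=\psi(x,u)\,.
\end{equation}
We work under the following assumption, which is customary in the existence theory~\cite{Tr,ILT}.
\begin{description}
\item[(P)] the function $\psi=\psi(x,z)$ is smooth and positive on $\Omega\times\R$, and $\psi_z\geq0$.
\end{description}

\begin{definition}[Viscosity solutions]
A function $u\in C(\Omega)$ is a \emph{subsolution} of~\eqref{eq:curv} if every $\varphi\in C^2$ touching $u$ from above at a point $x$ satisfies $\kappa[\varphi](x)\in\Gamma_k$ and $F(\kappa[\varphi](x))\geq\psi(x,u(x))$. It is a \emph{supersolution} if every $\varphi\in C^2$ touching $u$ from below at $x$, with $\kappa[\varphi](x)\in\Gamma_k$, satisfies the opposite inequality. It is a \emph{solution} if it is both. The definitions for~\eqref{eq:hess} are analogous.

The \emph{singular set} $\Sing(u)$ is the complement in $\Omega$ of the largest open set on which $u$ is $C^\infty$.
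\end{definition}

\begin{example}
When $l=0$ one prescribes the $k$-th mean curvature: this is the scalar curvature for $k=2$ and the Gauss curvature for $k=n$.
\end{example}

\begin{example}
When $k=n$ one prescribes the $(n-l)$-th symmetric function of the principal radii of curvature. In this case every viscosity solution is locally convex.
\end{example}

Smooth data do not force solutions to be smooth. Following Pogorelov's example for the Monge--Amp\`ere equation~\cite{Po}, Urbas~\cite{Ur} found singular solutions for $l=0$, $k\geq3$, and Lu~\cite{Lu} found them for Hessian quotients with $k-l\geq3$. These examples are singular along a piece of an affine subspace. We ask how large the singular set can be, and we answer the question for convex solutions.

\begin{theorem}[Partial regularity]\label{T:main}
Assume \textbf{(P)} and let $u$ be a convex solution of~\eqref{eq:curv}. If $k-l\leq2$, then $\Sing(u)$ is empty. If $k-l\geq3$, then
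\[
\Ha^{n-p}(\Sing(u))=0\,,\qquad\text{where}\quad p=\frac{2(k-1)}{k-l}\ \text{ if }l\geq1\,,\qquad p=1\ \text{ if }l=0\,.
\]
In particular $D^2u$ has neither a jump part nor a Cantor part, that is, $u\in W^{2,1}_{\rm loc}(\Omega)$.

For $l\geq1$ and $k-l\geq3$ there is a convex solution, with $\psi$ constant, whose singular set has Hausdorff dimension exactly $n-p$.
\end{theorem}

The model for this statement is the theorem of Mooney~\cite{Mo}: singular sets for the Monge--Amp\`ere equation are $\Ha^{n-1}$-negligible, and $n-1$ cannot be lowered. Hu~\cite{Hu} extended it to convex solutions of the $k$-Hessian equation; see also~\cite{Lyu} for $W^{2,1}$ regularity without convexity. These results concern $l=0$. To our knowledge, the optimal dimension was not known for any quotient with $l\geq1$ and $k-l\geq3$. It is smaller than $n-1$, and in general it is not an integer: for $\sigma_5/\sigma_2$ in $\R^5$ it equals $7/3$. Interior estimates in the range $k-l\leq2$ have been studied intensively, see~\cite{Lu,Wa,QY1,QY2,HM}. We claim no novelty for that part of the statement, which here comes out of a count of dimensions.

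The singular points turn out to be exactly those where the graph contains a flat disc of sufficiently large dimension.

\begin{definition}[Flat sets]
Let $u$ be convex and $1\leq j\leq k$. We denote by $\Sigma_j(u)$ the set of centers of the $(n-k+j)$-dimensional discs contained in $\Omega$ on which $u$ is affine.
\end{definition}

For $1\leq j<(k-l)/2$ we set
\begin{equation}\label{eq:pj}
p_j\doteq\frac{2j(k-j)}{k-l}\quad\text{if }j\leq l\,,\qquad\qquad p_j\doteq l+j\quad\text{if }j\geq l\,.
\end{equation}
Thus $p_1$ is the exponent $p$ of Theorem~\ref{T:main}. The next result needs only a lower bound on the datum.

\begin{theorem}[Size of the flat sets]\label{T:flat}
Let $u$ be a convex subsolution of~\eqref{eq:curv} or of~\eqref{eq:hess} with a constant datum $\lambda>0$. If $2j\geq k-l$, then $\Sigma_j(u)$ is empty. If $2j<k-l$, then $\Ha^{n-p_j}(\Sigma_j(u))=0$.
\end{theorem}

\begin{theorem}[Optimality]\label{T:sharp}
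Let $1\leq j<(k-l)/2$ and $\eps>0$. Each of the equations~\eqref{eq:curv}, \eqref{eq:hess} has a convex solution $u$, on a convex open set and with a constant positive datum, such that $\dim_\Ha\Sigma_j(u)\geq n-p_j-\eps$. If $j\leq l$, one can achieve $\dim_\Ha\Sigma_j(u)=n-p_j$.
\end{theorem}

For $k=n$ and $l=0$, Theorem~\ref{T:flat} reduces to Caffarelli's bound on the dimension of a flat piece~\cite{Ca2} and to Mooney's estimates~\cite{Mo}.

\begin{remark}
Two questions are not settled here. When $k<n$ there are non-convex solutions, and our argument does not apply to them. Moreover, for~\eqref{eq:hess} we determine the size of the flat sets, but we do not prove smoothness outside $\Sigma_1(u)$; see~\cite{LT} for a Pogorelov estimate when $k=n$.
\end{remark}

The paper is organized as follows.
\begin{itemize}
\item[\S~\ref{S:flat}] We estimate the flat sets, by building a finite measure that gives them no mass and has positive upper density at each of their points.
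\item[\S~\ref{S:reg}] We show that solutions of~\eqref{eq:curv} are smooth outside $\Sigma_1(u)$.
\item[\S~\ref{S:sharp}] We construct the examples.
\end{itemize}
The facts on smooth solutions that are needed in \S~\ref{S:reg} are collected in the Appendix.
\begin{itemize}
\item[\S~\ref{A:dir}] We recall the Dirichlet problem and approximate viscosity solutions by smooth ones.
\item[\S~\ref{A:pog}] We prove the curvature estimate.
\end{itemize}

\section{Size of the flat sets}\label{S:flat}

In this section we prove Theorem~\ref{T:flat}. We first localize the problem and state two lemmas. We then deduce the theorem from them, and we prove the lemmas last.

If $\varphi$ touches a convex function from above, then $D^2\varphi\geq0$ at the contact point. By~\eqref{eq:shape}, the ordered eigenvalues of $D^2\varphi$ then dominate the principal curvatures. Hence a convex subsolution of~\eqref{eq:curv} is a subsolution of~\eqref{eq:hess}, and we only consider the latter equation.

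Fix $j$. For every subspace $V_0$ of dimension $n-k+j$ there is a basis of $\R^n$ any $k-j$ vectors of which span a complement of $V_0$. The same basis works, uniformly, for all subspaces close to $V_0$. Therefore $\Sigma_j(u)$ is a countable union of sets $K$ with the following properties, after a translation and for suitable $0<\delta\leq\rho$ and $\tau>0$.
\begin{itemize}
\item[(K1)] $B_{2\rho}\Subset\Omega$ and $K\subset B_{\delta/2}$. Each $x_0\in K$ is the center of a closed $(n-k+j)$-dimensional disc $D_{x_0}$ of radius $\rho$ on which $u$ is affine.
\item[(K2)] There are linear coordinates such that every projection which forgets $k-j$ of them maps $\overline B_\delta$ into the ball of radius $\tau$ about the origin, and maps each $D_{x_0}$ onto a set containing the ball of radius $4\tau$ about the origin.
\end{itemize}
We fix a nonempty such $K$. Changing $u$ outside $B_{2\rho}$, we assume that it is convex and $L$-Lipschitz on $\R^n$. In this section the constants $c,C>0$ depend only on $n,\lambda,L,\rho,\tau$ and on the coordinates in (K2).

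Let $u_\eps$ be a standard radial mollification, so that $0\leq u_\eps-u\leq L\eps$. The set of matrices
\[
\{A\geq0\ :\ A\in\Gamma_k\,,\ F(A)\geq\lambda\}
\]
is closed, convex, and stable under the addition of nonnegative matrices. By Alexandrov's theorem it contains the density of $D^2u$ almost everywhere in $B_{2\rho}$, while the singular part of $D^2u$ is nonnegative. Consequently, for small $\eps$,
\begin{equation}\label{eq:moll}
\sigma_k(D^2u_\eps)\geq\lambda^{k-l}\sigma_l(D^2u_\eps)\qquad\text{in }\overline B_\delta\,.
\end{equation}

The following function measures how far a plane is from containing one of the flat discs.

\begin{definition}[Gauge]\label{D:gauge}
For $x,\xi\in\R^n$ we set
\[
\gamma(x,\xi)\doteq\inf_{x_0\in K}\ \max_{x'\in D_{x_0}}\big[u(x')-u(x)-\xi\cdot(x'-x)\big]\,.
\]
\end{definition}

The function $\gamma$ is continuous, and it is nonnegative on the graph of the subdifferential $\partial u$. A nonnegative affine function on a disc which vanishes at the center vanishes identically. Thus
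\begin{equation}\label{eq:zero}
\gamma(x_0,\xi)=0\qquad\text{for all }x_0\in K\,,\ \xi\in\partial u(x_0)\,.
\end{equation}

\begin{lemma}[Weighted bound]\label{L:upper}
For every $\eta>0$ and all sufficiently small $\eps$,
\[
\int_{B_\delta}\frac{\sigma_k(D^2u_\eps)}{\big(|\gamma(x,Du_\eps)|+\eta\big)^j}\,dx\leq C\,.
\]
\end{lemma}

\begin{lemma}[Mass near a flat point]\label{L:lower}
Necessarily $j<k-l$. Set $\alpha\doteq2-\frac{2j}{k-l}$. For every $x_0\in K$ and every small $h>0$ there is $r>0$ such that
\begin{equation}\label{eq:rh}
c\,r^\alpha\leq h\leq Cr
\end{equation}
and, for all sufficiently small $\eps$,
\begin{equation}\label{eq:mass}
\int_{\{|x-x_0|\leq Cr\,,\ \gamma(x,Du_\eps)\leq Ch\}}\sigma_l(D^2u_\eps)\,dx\geq c\,h^l\,r^{n-2l}\,.
\end{equation}
\end{lemma}

\subsection{Proof of Theorem~\ref{T:flat}: the main argument}

Push the measure $\sigma_k(D^2u_\eps)\,dx$ on $\overline B_\delta$ forward by the map $x\mapsto(x,Du_\eps(x))$. Since $\gamma$ is bounded on $\overline B_\delta\times\overline B_L$, Lemma~\ref{L:upper} bounds the total masses. Along a subsequence these measures converge weakly$^*$ to a measure $m$, which is supported on the graph of $\partial u$. Letting $\eps\downarrow0$ and then $\eta\downarrow0$ in Lemma~\ref{L:upper} gives
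\[
\int\gamma^{-j}\,dm\leq C\,,\qquad\text{and in particular}\qquad m(\{\gamma=0\})=0\,.
\]
Let $\mu$ be the $x$-marginal of $\gamma^{-j}m$. It is a finite measure. It vanishes on the Borel set
\[
Z\doteq\{x\ :\ \gamma(x,\xi)=0\text{ for all }\xi\in\partial u(x)\}\,,
\]
which contains $K$ by~\eqref{eq:zero}.

Let $x_0\in K$. By~\eqref{eq:moll}, \eqref{eq:mass} and the upper semicontinuity of the mass of compact sets,
\[
\mu\big(\overline B_{Cr}(x_0)\big)\geq c\,h^{l-j}r^{n-2l}\,.
\]
We use the first inequality in~\eqref{eq:rh} if $j\leq l$, and the second one if $j\geq l$. In both cases
\begin{equation}\label{eq:density}
\mu\big(\overline B_{Cr}(x_0)\big)\geq c\,r^{n-p_j}\,,
\end{equation}
where $p_j$ is given by the formulas~\eqref{eq:pj}, now for all $j<k-l$. Moreover $r\to0$ as $h\to0$.

Recall that $\Ha^s(E)\leq Ct^{-1}\mu(E)$ whenever the upper $s$-dimensional density of $\mu$ is at least $t>0$ on a Borel set $E$, see~\cite[Theorem~2.56]{AFP}. If $2j<k-l$, we apply this to the set of points of $Z$ where the upper $(n-p_j)$-density is at least $c$. We obtain $\Ha^{n-p_j}(K)=0$, and hence $\Ha^{n-p_j}(\Sigma_j(u))=0$.

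If $j\geq k-l$, then $\Sigma_j(u)$ is empty by Lemma~\ref{L:lower}. Finally, if $j<k-l\leq2j$, both formulas in~\eqref{eq:pj} give $p_j\geq k-j$. Then~\eqref{eq:density} yields $\Ha^{n-k+j}(\Sigma_j(u))=0$. A nonempty $\Sigma_j(u)$ would contain an open disc of dimension $n-k+j$, so $\Sigma_j(u)$ is empty in this case too. \qed

\subsection{The weighted bound}

This estimate uses convexity alone, and not the equation.

\begin{proof}[Proof of Lemma~\ref{L:upper}]
Let $\ell_x$ be the affine function tangent to $u_\eps$ at $x$, and set
\[
\gamma_\eps(x)\doteq\inf_{x_0\in K}\max_{D_{x_0}}(u_\eps-\ell_x)\geq0\,.
\]
Since $|\gamma_\eps(x)-\gamma(x,Du_\eps(x))|\leq L\eps$, it suffices to bound the integral of $\sigma_k(D^2u_\eps)(\gamma_\eps+\eta)^{-j}$ independently of $\eps$ and $\eta$.

We use the coordinates in (K2). As $D^2u_\eps\geq0$, the quantity $\sigma_k(D^2u_\eps)$ is comparable to the sum of the principal $k\times k$ minors of the Hessian in these coordinates. Fix one of these minors. Write accordingly
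\[
x=(y,t,z)\in\R^{k-j}\times\R^j\times\R^{n-k}\,,
\]
so that the minor is $\det D^2_{(y,t)}u_\eps$.

Let $x=(y,t,z)$ and $x'=(y',t',z)$ be two points of $B_\delta$ with the same $z$ and with $D_yu_\eps(x)=D_yu_\eps(x')$. On the slice where the last coordinate equals $z$, the difference $\ell_{x'}-\ell_x$ is an affine function $b(s)$ of the middle coordinate $s$ alone. We have $b(t')=u_\eps(x')-\ell_x(x')\geq0$. On the other hand $\ell_{x'}-\ell_x\leq u_\eps-\ell_x$ everywhere. By (K2), each disc $D_{x_0}$ contains a point of the form $(\,\cdot\,,s,z)$ for every $|s|\leq3\tau$. Hence $b(s)\leq\gamma_\eps(x)$ for $|s|\leq3\tau$. Since $|t'|\leq\tau$, we conclude that
\begin{equation}\label{eq:fiber}
|D_tu_\eps(x')-D_tu_\eps(x)|=|Db|\leq\frac{\gamma_\eps(x)}{2\tau}\,.
\end{equation}

For fixed $z$, the gradient map $(y,t)\mapsto(q,\pi)\doteq(D_yu_\eps,D_tu_\eps)$ is injective on the part of the slice of $B_\delta$ where its Jacobian is positive, by convexity. Let $x(q,\pi)$ be its inverse, and let $\Pi_q\subset\R^j$ be the section of its image at a given $q$. By~\eqref{eq:fiber} we have $|\Pi_q|\leq C\gamma_\eps(x(q,\pi))^j$ for \emph{every} $\pi\in\Pi_q$. Changing variables,
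\[
\int\frac{\det D^2_{(y,t)}u_\eps}{(\gamma_\eps+\eta)^j}\,dy\,dt
=\int_{|q|\leq C}\int_{\Pi_q}\frac{d\pi}{\big(\gamma_\eps(x(q,\pi))+\eta\big)^j}\,dq\leq C\,.
\]
It remains to integrate in $z$ and to sum over the minors.
\end{proof}

\subsection{The mass near a flat point}

We use Caffarelli's centered sections~\cite{Ca1}. As in~\cite{Mo}, we first add a quadratic function to $u$, so that the sections are bounded; here its size is proportional to the height of the section.

\begin{proof}[Proof of Lemma~\ref{L:lower}]
To shorten formulas, we now take $x_0$ as the origin.

\firststep
\step{A centered section}
Set $g(x)\doteq u(x)+h|x|^2/\rho^2$. Among the affine functions $a$ with $a(0)=g(0)+h$, choose one that minimizes $\int(a-g)_+\,dx$. It exists because the integral diverges as $|Da|\to\infty$. The first variation shows that the bounded convex set $S\doteq\{g<a\}$ has its barycenter at $0$. By John's lemma there is an open ellipsoid $\El$ centered at $0$ with
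\[
\El\subset S\subset C_n\El\,.
\]
Let $d_1\leq\dots\leq d_n$ be its semi-axes, and use orthonormal coordinates along them.

If $x\in S$, then $-x/C_n\in S$. Since $(g-a)(0)=-h$, convexity gives
\begin{equation}\label{eq:depth}
g-a\geq-(1+C_n)h\qquad\text{on }\R^n.
\end{equation}
For $x\in\El$ we have $2h|x|^2/\rho^2\leq g(x)+g(-x)-2g(0)\leq2h$, so $\El\subset\overline B_\rho$. In particular $g$ is $C$-Lipschitz on $S$. The chord of $S$ along the first axis has length at most $Cd_1$, and $g(0)$ lies at distance $h$ below the linear interpolation of $g$ on it. Hence
\begin{equation}\label{eq:d1}
h\leq Cd_1\,.
\end{equation}
For $x$ in the flat disc $D_0$ we have $g(x)+g(-x)-2g(0)\leq2h$. Together with~\eqref{eq:depth}, this gives
\begin{equation}\label{eq:disc}
u-a\leq g-a\leq Ch\quad\text{on }D_0\,,\qquad\text{and hence}\qquad D_0\subset C\El\,.
\end{equation}
The inclusion follows from convexity and $(g-a)(0)=-h$. As $D_0$ has dimension $n-k+j$, it implies
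\begin{equation}\label{eq:long}
d_i\geq c\qquad\text{for }i>k-j\,.
\end{equation}

\step{Choice of the radius}
Let $P(x)\doteq2h\sum_ix_i^2/d_i^2$. The function $u-a-P$ equals $-h$ at the origin and is at most $-2h$ on $\partial\El$. It thus has an interior maximum in $\El$, and therefore $F(D^2P)\geq\lambda$. For positive numbers $\lambda_1\geq\dots\geq\lambda_n$ one has
\begin{equation}\label{eq:prod}
c\,\lambda_{l+1}\cdots\lambda_k\leq\frac{\sigma_k}{\sigma_l}(\lambda_1,\dots,\lambda_n)\leq C\,\lambda_{l+1}\cdots\lambda_k\,.
\end{equation}
We deduce that
\[
\prod_{i=l+1}^k\frac h{d_i^2}\geq c\,.
\]
If $j\geq k-l$, then~\eqref{eq:long} gives $h^{k-l}\geq c$, which is false for small $h$. So $j<k-l$. With $r\doteq d_{l+1}$ we get $(h/r^2)^{k-l-j}h^j\geq c$, that is, $h\geq cr^\alpha$. Together with~\eqref{eq:d1}, this proves~\eqref{eq:rh}.

\step{Contact points}
Write $x=(y,z)\in\R^l\times\R^{n-l}$, and fix $z$ with $|z|<r/2$. Then $(0,z)\in\frac12\El$, so $(g-a)(0,z)\leq-h/2$. On the slice $S_z\doteq\{y:(y,z)\in S\}$ we have $|y|\leq Cr$. Since $r\to0$ as $h\to0$, we may assume that $g-u\leq h/8$ there. If $L\eps\leq h/8$, then
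\[
(u_\eps-a)(0,z)\leq-\tfrac38h\,,\qquad(u_\eps-a)(\cdot,z)\geq-\tfrac18h\quad\text{on }\partial S_z\,.
\]
Hence for every $q\in\R^l$ with $|q|\leq ch/r$ the function $y\mapsto(u_\eps-a)(y,z)-q\cdot y$ has a minimum inside $S_z$. Consider the set
\[
A\doteq\{(y,z)\in S\ :\ |z|<r/2\,,\ |D_y(u_\eps-a)|\leq ch/r\}\subset B_{Cr}\,.
\]
Using $\det D_y^2u_\eps\leq\sigma_l(D^2u_\eps)$ and the area formula on each slice, we find
\[
\int_A\sigma_l(D^2u_\eps)\,dx\geq c\,(h/r)^l\,r^{n-l}\,.
\]
When $l=0$ the set $A$ is just $B_{r/2}$, and this inequality is immediate.

\step{The gauge is small at contact points}
Let $x=(y,z)\in A$, let $\ell_x$ be tangent to $u_\eps$ at $x$, and set $b\doteq\ell_x-a$. On $\El$ we have $b\leq u_\eps-a\leq h$. By~\eqref{eq:depth} we have $b(x)\geq-Ch$. Since $|D_yb|\,|y|\leq Ch$, also $b(0,z)\geq-Ch$. Thus $h-b$ is a nonnegative affine function on $\El$ which is at most $Ch$ at a point of $\frac12\El$. It follows that $|b|\leq Ch$ on $\El$, and then on $D_0$ by the inclusion in~\eqref{eq:disc}. Using the inequality in~\eqref{eq:disc}, we get $u-\ell_x=(u-a)-b\leq Ch$ on $D_0$. So $\gamma(x,Du_\eps(x))\leq Ch$ on $A$, which proves~\eqref{eq:mass}.
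\end{proof}

\section{Regularity outside the flat set}\label{S:reg}

Near a point which is not flat we cut the graph with an admissible hypersurface, and then apply an estimate of Pogorelov type. For the $2$-Hessian equation this scheme is due to Mooney~\cite{Mo2}, who uses the estimate of Chou and Wang~\cite{CW}. We need two elementary lemmas.

\begin{lemma}[Admissible caps]\label{L:cap}
Let $u$ be convex on a neighborhood of $\overline B_R(x_0)$, and let $x_0\notin\Sigma_1(u)$. There is a quadratic polynomial $w$, admissible in $\overline B_R(x_0)$, such that $w(x_0)>u(x_0)$ and $w<u$ on $\partial B_R(x_0)$.
\end{lemma}

\begin{proof}
Take $x_0=0$. Let $\ell$ be a supporting affine function of $u$ at $0$, and set $E_0\doteq\{u=\ell\}\cap\overline B_R$. As long as $0$ is not in the relative interior of the compact convex set $E_i$, choose a linear function $a_i$ which is nonpositive and not identically zero on $E_i$, and set $E_{i+1}\doteq E_i\cap\{a_i=0\}$. The dimension drops at each step, so we reach a set $E_s$ having $0$ in its relative interior. Its linear span $V$ has dimension at most $n-k$, because $0\notin\Sigma_1(u)$.

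For every $N$, the polynomial
\[
\varphi_s(x)\doteq\tfrac12R^2-|x|^2+N\dist(x,V)^2
\]
is positive at $0$ and negative on $E_s\cap\partial B_R$. A nonnegative matrix of rank at least $k$ belongs to the open cone $\Gamma_k$. Hence $G(D\ell)\,D^2\varphi_s\,G(D\ell)\in\Gamma_k$ if $N$ is large.

Define $\varphi_i\doteq\varphi_{i+1}+N_ia_i$ for $i=s-1,\dots,0$. By compactness, $\varphi_i<0$ on $E_i\cap\partial B_R$ if $N_i$ is large. Neither the value at $0$ nor the Hessian changes. Now $u-\ell$ is positive on the compact set $\{\varphi_0\geq0\}\cap\partial B_R$. So $w\doteq\ell+\eps\varphi_0$ has all the required properties for small $\eps>0$.
\end{proof}

\begin{lemma}[Cylinders]\label{L:cyl}
If $u$ solves~\eqref{eq:curv} in $\Omega$, then $\bar u(x,t)\doteq u(x)$ solves the equation with the same $k,l,\psi$ in $\Omega\times\R$. The same holds for~\eqref{eq:hess}.
\end{lemma}

\begin{proof}
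Let $\varphi$ touch $\bar u$ from above at $(x_0,t_0)$. There $\varphi_t=0$ and $\varphi_{tt}\geq0$. Adding $\eps(t-t_0)^2$, we may assume that $\varphi_{tt}>0$. Restrict $\varphi$ to the hyperplane $t-t_0=-\varphi_{tt}^{-1}D_x\varphi_t\cdot(x-x_0)$, with derivatives evaluated at the contact point. This gives a test function for $u$ with gradient $D_x\varphi$ and Hessian
\[
A\doteq D_x^2\varphi-\varphi_{tt}^{-1}D_x\varphi_t\otimes D_x\varphi_t\,.
\]
Since $D^2\varphi\geq A\oplus0$ and $\sigma_i(\kappa,0)=\sigma_i(\kappa)$, the subsolution inequality follows from monotonicity, letting $\eps\downarrow0$. For an admissible test function from below we arrange $\varphi_{tt}<0$, and use $D^2\varphi\leq A\oplus0$ instead.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We show that
\begin{equation}\label{eq:char}
\Sing(u)=\Sigma_1(u)\,.
\end{equation}
If $u$ were $C^2$ near a point of $\Sigma_1(u)$, its Hessian there would have rank at most $k-1$, contrary to admissibility.

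Conversely, let $x_0\notin\Sigma_1(u)$. Then $(x_0,0)\notin\Sigma_1(\bar u)$, so by Lemma~\ref{L:cyl} we may assume that $k\leq n-1$. By Lemma~\ref{L:approx}, for small $R$ there are smooth admissible solutions $u_m$ converging uniformly to $u$ in $\overline B_{2R}(x_0)$. By Lemma~\ref{L:grad}, their gradients are uniformly bounded in $\overline B_R(x_0)$.

Let $w$ be given by Lemma~\ref{L:cap}. For large $m$ we have $w<u_m$ on $\partial B_R(x_0)$, while $w-u_m\geq c>0$ in a fixed neighborhood of $x_0$. In that neighborhood Lemma~\ref{L:pog} bounds the curvatures of $u_m$ uniformly. As $\psi$ is positive, they stay in a compact subset of $\Gamma_k$, where the equation is uniformly elliptic and concave in the Hessian. The Evans--Krylov and Schauder estimates~\cite[Chapters~6 and~17]{GT} then bound all derivatives of $u_m$ near $x_0$. So $u$ is smooth near $x_0$, and~\eqref{eq:char} holds.

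The statements on the size of $\Sing(u)$ now follow from Theorem~\ref{T:flat}, applied locally with $j=1$, and from Theorem~\ref{T:sharp}. Finally, $Du$ has locally bounded variation, so the measure $D^2u$ does not charge the $\Ha^{n-1}$-negligible set $\Sing(u)$, see~\cite[Lemma~3.76]{AFP}. Outside this set it is absolutely continuous.
\end{proof}

\section{Optimality of the exponents}\label{S:sharp}

We follow the plan of Mooney's example~\cite[\S~4]{Mo}: translates of a function of Pogorelov type are placed along a Cantor set, on which a convex function grows quickly. The main difference is that here the Cantor set spreads in all the transversal directions.

\begin{lemma}\label{L:cantor}
Let $1<a<2$. There are a compact set $\mathcal C_a\subset[0,1]$ with $\dim_\Ha\mathcal C_a=a-1$ and a convex Lipschitz function $g_a$ on $\R$, differentiable at the points of $\mathcal C_a$, such that
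\[
g_a(y)-g_a(z)-g_a'(z)(y-z)\geq2|y-z|^a\qquad\text{for all }y,z\in\mathcal C_a\,.
\]
\end{lemma}

\begin{proof}
Define lengths $s_m$ by $s_m^{a-1}=2^{-m}(1+m)^{-2}$. Then $s_0=1$ and $s_{m+1}\leq\vartheta s_m$, with $\vartheta\doteq2^{-1/(a-1)}<1/2$. Let $\mathcal C_a$ be the Cantor set whose $m$-th generation consists of $2^m$ intervals of length $s_m$, obtained by removing central gaps. Its dimension is $\lim_m m\log2/\log(1/s_m)=a-1$, see~\cite[Chapter~4]{Fa}.

At the midpoint of each interval of generation $m$ place an atom of mass $Ms_m^{a-1}$. The total mass is finite, and no atom lies in $\mathcal C_a$. Let $g_a''$ be this measure. Given $y\neq z$ in $\mathcal C_a$, take the last generation $m$ in which they belong to the same interval. Its midpoint lies between them, at distance at least $(\frac12-\vartheta)s_m$ from $y$. The left-hand side in the statement is thus at least $M(\frac12-\vartheta)s_m^a$. Since $|y-z|\leq s_m$, it suffices to take $M$ large.
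\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
By Lemma~\ref{L:cyl} it is enough to treat $n=k$. Write $x=(y,t)\in\R^{k-j}\times\R^j$. Fix numbers
\begin{equation}\label{eq:theta}
1>\theta_1\geq\dots\geq\theta_{k-j}>0\qquad\text{with}\qquad\sum_{i=l+1}^{k-j}\theta_i=j\,,
\end{equation}
to be specified at the end, and set $a_i\doteq2/(1+\theta_i)\in(1,2)$.

\firststep
\step{A model subsolution}
Let
\[
P(y)\doteq\sum_i|y_i|^{a_i}\,,\qquad\Phi(y,t)\doteq P(y)\,(1+|t|^2)\,.
\]
Suppose that no $y_i$ vanishes. In the quadratic form $D^2\Phi$, evaluated at $(\xi,\zeta)$, the mixed term is bounded by
\[
8|t|\,|\zeta|\,P^{1/2}\Big(\sum_i|y_i|^{a_i-2}\xi_i^2\Big)^{1/2}.
\]
For $|t|\leq t_0$, with $t_0\leq1$ small, it is absorbed by the diagonal terms. Moreover $|y_i|^{a_i-2}\geq P^{-\theta_i}$. Hence
\[
D^2\Phi\geq c\,\diag\big(P^{-\theta_1},\dots,P^{-\theta_{k-j}},P,\dots,P\big)\,.
\]
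In particular the $C^1$ function $\Phi$ is convex for $|t|\leq t_0$. By~\eqref{eq:prod} and~\eqref{eq:theta}, we have $F(D^2\Phi)\geq c$ when $y$ stays in a bounded set. At a point where some $y_i$ vanishes, no $C^2$ function touches $\Phi$ from above. For convex functions with bounded gradient, principal curvatures and Hessian eigenvalues are comparable. So, for bounded $y$, the sum of $\Phi$ and an affine function of bounded slope is a subsolution of both equations, with a constant datum $\lambda>0$ depending only on these bounds and on the $\theta_i$.

\step{A subsolution with many flat discs}
With the notation of Lemma~\ref{L:cantor}, set $\mathcal C\doteq\prod_i\mathcal C_{a_i}$ and $g(y)\doteq\sum_ig_{a_i}(y_i)$. On the closure of $\Omega\doteq(-1,2)^{k-j}\times\{|t|<t_0\}$ define
\[
U(y,t)\doteq\sup_{z\in\mathcal C}\big[g(z)+Dg(z)\cdot(y-z)+\Phi(y-z,t)\big]\,.
\]
This is a convex Lipschitz subsolution. Since $\Phi\leq2P$, Lemma~\ref{L:cantor} gives $U(y,t)=g(y)$ for all $y\in\mathcal C$.

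\step{From a subsolution to a solution}
We use Perron's method~\cite[\S~4]{CIL} for either equation, with datum $\lambda$. Let $u$ be the supremum of all convex subsolutions in $\Omega$ whose upper limit at each boundary point does not exceed $U$. Then $u$ is a finite convex subsolution and $u\geq U$. It obeys the same boundary inequality: by convexity, on each chord of $\Omega$ every competitor lies below the linear interpolation of the values of $U$ at the endpoints.

Suppose that $u$ is not a supersolution. Then some $\varphi$ touches $u$ from below at a point $x_1$, is admissible there, and satisfies the strict subsolution inequality there. As $k=n$, we have $D^2\varphi(x_1)>0$. For small $\eps$ and $s$, the function $\varphi+\eps(s^2-2|x-x_1|^2)$ is a convex subsolution in $B_s(x_1)$. It lies below $u$ near $\partial B_s(x_1)$ and above $u$ at $x_1$. Taking its maximum with $u$ in this ball contradicts the definition of $u$. Hence $u$ is a solution.

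For $y\in\mathcal C$, convexity in $t$ gives $u(y,t)\leq g(y)$, while $u(y,t)\geq U(y,t)=g(y)$. Therefore $\Sigma_j(u)$ contains $\mathcal C\times\{|t|<t_0\}$. Hausdorff dimension is superadditive on products~\cite[Chapter~7]{Fa}, so
\[
\dim_\Ha\Sigma_j(u)\geq j+\sum_{i=1}^{k-j}(a_i-1)=n-\sum_{i=1}^{k-j}\frac{2\theta_i}{1+\theta_i}\,.
\]

\step{Choice of the exponents}
If $j\leq l$, take all $\theta_i$ equal to $j/(k-l-j)$, which is less than $1$. The last sum equals $2j(k-j)/(k-l)=p_j$, and Theorem~\ref{T:flat} shows that the dimension is exactly $n-p_j$.

If $j>l$, take $\theta_i=1-\eta$ for $i\leq l+j$, and $\theta_i=j\eta/(k-l-2j)$ otherwise. Then~\eqref{eq:theta} holds for small $\eta>0$, and the sum tends to $l+j=p_j$ as $\eta\downarrow0$.
\end{proof}

\appendix

\section{Background on the Dirichlet problem}\label{A:dir}

The statements that we need are local. We may compose $\psi(x,\cdot)$ with a smooth nondecreasing function which is the identity on the relevant range of $u$ and is constant near $\pm\infty$. We thus assume from now on that
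\[
\psi\geq\lambda>0\,,\qquad\|\psi\|_{C^2}\leq\Lambda\,,\qquad\psi_z\geq0\,.
\]

\subsection{Notation and standard identities}

The function $F$ is increasing, concave and homogeneous of degree one in $\Gamma_k$, and it extends continuously by zero to $\partial\Gamma_k$. For these facts and for the identities below we refer to~\cite{Tr,SUW}.

Let $M$ be the graph of a smooth admissible solution of~\eqref{eq:curv}. We denote by $\nu$ its upward unit normal, by $\omega\doteq\nu_{n+1}$ the last component of $\nu$, by $z$ the height, by $h_{ab}$ the second fundamental form, and by $\nabla$ the covariant der\-iv\-at\-ive. We compute in principal frames $e_1,\dots,e_n$, with $\kappa_1\geq\dots\geq\kappa_n$, and we set
\[
F^{ab}\doteq\frac{\partial F}{\partial h_{ab}}\,,\qquad\Lop\doteq F^{ab}\nabla_a\nabla_b\,,\qquad\T\doteq\sum_iF^{ii}\,,\qquad\Q\doteq\sum_iF^{ii}\kappa_i^2\,.
\]
Then $0<F^{11}\leq\dots\leq F^{nn}$, $\sum_iF^{ii}\kappa_i=\psi$ and $\T\geq F(1,\dots,1)$. By concavity and homogeneity, $F^{ab}B_{ab}\geq F(B)>0$ for every matrix $B\in\Gamma_k$. The Gauss--Codazzi equations give
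\begin{gather}
\nabla_i\omega=-\kappa_i\nabla_iz\,,\qquad\Lop\omega=-\Q\,\omega-\langle\nabla\psi,\nabla z\rangle\,,\label{eq:omega}\\
\Lop h_{11}=\nabla_1\nabla_1\psi-F^{ab,cd}\nabla_1h_{ab}\nabla_1h_{cd}+\psi\kappa_1^2-\kappa_1\Q\,.\label{eq:simons}
\end{gather}
Concavity yields
\begin{equation}\label{eq:conc}
-F^{ab,cd}\nabla_1h_{ab}\nabla_1h_{cd}\geq2\sum_{\kappa_i<\kappa_1}\frac{F^{ii}-F^{11}}{\kappa_1-\kappa_i}(\nabla_ih_{11})^2\,.
\end{equation}
We also need that
\begin{equation}\label{eq:neg}
F^{ii}\geq c(n)\,\T\qquad\text{whenever }\kappa_i\leq0\,.
\end{equation}
To see this, write $\sigma_{m;i}$ for $\sigma_m$ computed without $\kappa_i$, with $\sigma_{-1;i}=0$. Up to a factor independent of $i$, $F^{ii}$ equals $\sigma_{k-1;i}\sigma_{l;i}-\sigma_{k;i}\sigma_{l-1;i}$. By Newton's inequalities this is at least $c\,\sigma_{k-1;i}\sigma_{l;i}$, and hence at least $c\,\sigma_{k-1}\sigma_l$ if $\kappa_i\leq0$. Its sum over $i$ is at most $n\,\sigma_{k-1}\sigma_l$.

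\subsection{Smooth approximations}

We quote the existence theorem of Ivochkina, Lin and Trudinger~\cite{ILT} in the special case of a small ball. There its two hypotheses, the boundary curvature condition and the existence of a bounded admissible subsolution, both hold; a spherical cap serves as the subsolution.

\begin{theorem}[\cite{ILT}]\label{T:ILT}
Let $0\leq l<k\leq n-1$ and let $B$ be a ball of radius $r$ with $r\sup\psi<F(1,\dots,1,0)$. For every $\varphi\in C^\infty(\partial B)$, Equation~\eqref{eq:curv} has an admissible solution in $C^\infty(\overline B)$ equal to $\varphi$ on $\partial B$.
\end{theorem}

\begin{lemma}\label{L:approx}
Let $k\leq n-1$ and let $u$ be a locally Lipschitz solution of~\eqref{eq:curv}. On every sufficiently small closed ball about a given point, $u$ is a uniform limit of smooth admissible solutions.
\end{lemma}

\begin{proof}
Let the point be $0$, with $u(0)=0$, and let $B$ be the ball. The dilation $u^t(x)\doteq t\,u(x/t)$ solves~\eqref{eq:curv} with the datum $t^{-1}\psi(X/t)$, where $X=(x,z)$. If $|X|\leq\lambda/(4\Lambda)$, this datum is strictly decreasing in $t\in[\frac12,2]$. We take $B$ so small that the graphs of these dilations over $\overline B$ lie in that region.

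Let $u_m$ be given by Theorem~\ref{T:ILT}, with boundary values converging uniformly to $u$. Suppose that $t<1$ and that $u^t-u_m$ has a positive maximum at $x\in B$. Testing with $u_m$, we get
\[
\psi(x,u_m(x))=F(\kappa[u_m](x))>\psi(x,u^t(x))\geq\psi(x,u_m(x))\,,
\]
which is absurd. In the same way, $u_m-u^t$ has no positive interior maximum if $t>1$. Letting $t\to1$ gives $\max_{\overline B}|u_m-u|\leq\max_{\partial B}|u_m-u|$.
\end{proof}

The interior gradient bound goes back to Korevaar~\cite{Ko}; see also~\cite{Tr}. We recall its proof for our operator.

\begin{lemma}\label{L:grad}
Let $u\in C^3(\overline B_R)$ be an admissible solution of~\eqref{eq:curv} with oscillation at most $H>0$. Then $|Du(0)|\leq C(n,k,l,\Lambda,R,H)$.
\end{lemma}

\begin{proof}
On $M$ set $\eta\doteq1-|x|^2/R^2+(z-\max u)/(2H)$ and $\zeta\doteq e^{A\eta}-1$, with $A\geq1$. We have $\eta\leq1$ everywhere, $\eta\leq0$ on the boundary, and $\eta\geq1/2$ over the origin. So $\zeta/\omega$ has a positive interior maximum, where we now compute.

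Since $\psi_z\geq0$, we have $\langle\nabla\psi,\nabla z\rangle\geq-\Lambda\omega$. By~\eqref{eq:omega}, the first and second order conditions at the maximum give
\begin{equation}\label{eq:gradmax}
\frac{\kappa_i\nabla_iz}{\omega}=-\frac{Ae^{A\eta}}{\zeta}\nabla_i\eta\,,\qquad\Lop\zeta\leq\Lambda\zeta\,.
\end{equation}
As $\Lop\eta\geq-C\T$, the inequality implies $A\sum_iF^{ii}(\nabla_i\eta)^2\leq C\T$.

If $\omega$ is smaller than a suitable $\omega_0(R,H)>0$, then $\langle\nabla\eta,\nabla z\rangle\geq1/(4H)$. For some $i$ we then have $\nabla_i\eta\,\nabla_iz\geq1/(4nH)$, and $\kappa_i<0$ by~\eqref{eq:gradmax}. By~\eqref{eq:neg} this gives $cA\T\leq C\T$, which fails if $A$ is fixed large enough. So $\omega\geq\omega_0$ at the maximum point, and the bound follows.
\end{proof}

\section{An estimate of Pogorelov type}\label{A:pog}

Sheng, Urbas and Wang~\cite{SUW} proved interior curvature bounds with an affine comparison function, and we treat the third order terms as they do. We need a comparison function which is only admissible. Comparisons between two curved graphs were recently used in~\cite{QY1,HM}, and Zhou~\cite{Zh} obtained an estimate of this type for $l=0$. We give a proof for all quotients, with a cutoff that depends on one point of each graph.

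\begin{lemma}\label{L:pog}
Let $u\in C^4(\overline B_R)$ be an admissible solution of~\eqref{eq:curv}. Let $w\in C^2(\overline B_R)$ be admissible, with $w\leq u$ on $\partial B_R$, and assume that $|Du|,|Dw|\leq L$. Then
\[
(w-u)_+^{2\beta}\,|\kappa[u]|\leq C\qquad\text{in }B_R\,,
\]
where $\beta$ and $C$ depend only on $n,k,l,\lambda,\Lambda,L,R$.
\end{lemma}

\begin{proof}
Since $\sigma_1(\kappa)>0$, it suffices to bound $\kappa_1$. We may assume that $w>u$ somewhere. Set $2a\doteq(1+L^2)^{-1/2}$, so that $\omega\geq2a$.

\firststep
\step{The test function}
For $Z=(Z',Z_{n+1})\in\R^{n+1}$ let $q(Z)\doteq Z_{n+1}^2-L^2|Z'|^2$. Given $X=(x,u(x))$ and $Y=(y,w(y))$, set $Q(X,Y)\doteq q(Y-X)$. We consider the pairs for which $w(y)-u(x)>L|x-y|$. For such a pair $0<Q\leq C$. Moreover $w>u$ both at $x$ and at $y$, so neither point lies on $\partial B_R$. Hence, for $\beta\geq1$, the function
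\[
\log\kappa_1(X)-\log(\omega(X)-a)+\beta\log Q(X,Y)
\]
attains its maximum at an interior pair. We will show that $\kappa_1Q\leq C$ there. Then $\kappa_1Q^\beta\leq C$ at all pairs, and the lemma follows by taking $y=x$.

At the maximum, $Dq(Y-X)$ is orthogonal to the graph of $w$ at $Y$. Thus $Dq(Y-X)=\varrho\,\nu'$, where $\nu'$ is the upward unit normal to that graph and $2\sqrt Q\leq\varrho\leq C$.

\step{Derivatives of the cutoff}
Let $e_i$ be a principal frame at $X$, and set
\[
e_i'\doteq e_i-2\,\frac{e_i\cdot\nu'}{|\nu+\nu'|^2}\,(\nu+\nu')\,.
\]
These vectors form an orthonormal frame tangent to the graph of $w$ at $Y$. Since $|\nu+\nu'|\geq2a$, we have $|e_i'-e_i|\leq|e_i\cdot\nu'|/a$.

Move $X$ and $Y$ simultaneously along the geodesics with initial velocities $e_i$ and $e_i'$. Denote by $Q_i$ and $Q_{ii}$ the corresponding derivatives of $Q$, and by $h'$ the second fundamental form at $Y$. Then
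\[
Q_i=-\varrho\,e_i\cdot\nu'\,,\qquad Q_{ii}=\varrho\,\big(h'(e_i',e_i')-\kappa_i\,\nu\cdot\nu'\big)+2q(e_i'-e_i)\,.
\]
The last term is at least $-2L^2Q_i^2/(a\varrho)^2\geq-L^2Q_i^2/(2a^2Q)$. As $w$ is admissible, $\sum_iF^{ii}h'(e_i',e_i')\geq0$. Setting $t_i\doteq Q_i/Q$ and $C_1\doteq1+L^2/(2a^2)$, we obtain
\begin{equation}\label{eq:cutoff}
|t_i|\leq\frac CQ\,,\qquad\sum_iF^{ii}(\log Q)_{ii}\geq-\frac CQ-C_1\sum_iF^{ii}t_i^2\,.
\end{equation}
We now fix $\beta\doteq8C_1$.

\step{The inequality at the maximum}
Extend $e_1$ by parallel transport along the geodesics from $X$. The test function still has a maximum at the same pair if $\kappa_1$ is replaced by $h_{11}=h(e_1,e_1)$. Set
\[
r_i\doteq\frac{\nabla_ih_{11}}{\kappa_1}\,,\qquad s_i\doteq\frac{\kappa_i\nabla_iz}{\omega-a}\,.
\]
The first order condition reads
\begin{equation}\label{eq:first}
r_i+s_i+\beta t_i=0\,.
\end{equation}
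We may assume that $\kappa_1\geq1$, so that $\nabla_1\nabla_1\psi\geq-C\kappa_1$. We also have $\omega/(\omega-a)\geq1+a$. Inserting~\eqref{eq:omega}, \eqref{eq:simons}, \eqref{eq:conc} and~\eqref{eq:cutoff} in the second order condition, we get
\begin{equation}\label{eq:second}
0\geq\lambda\kappa_1-\frac CQ+a\Q+\sum_iE_i\,,\qquad
E_i\doteq F^{ii}\big(s_i^2-r_i^2-\beta C_1t_i^2\big)+2\kappa_1\frac{F^{ii}-F^{11}}{\kappa_1-\kappa_i}\,r_i^2\,.
\end{equation}
The last term of $E_i$ is nonnegative, and it is omitted when $\kappa_i=\kappa_1$.

\step{Estimate of the terms $E_i$}
Suppose first that $F^{ii}>4F^{11}$ and $\kappa_i\geq-\kappa_1/5$. Then $\kappa_i<\kappa_1$, and the last term of $E_i$ is at least $\frac54F^{ii}r_i^2$. By~\eqref{eq:first} and the choice of $\beta$, we have $\beta C_1t_i^2\leq\frac14(r_i^2+s_i^2)$. Hence $E_i\geq0$.

For every other index, either $F^{ii}\leq4F^{11}$ or $\kappa_i^2>\kappa_1^2/25$. In both cases $F^{ii}\leq25\,\Q/\kappa_1^2$. By~\eqref{eq:first}, $r_i^2\leq(1+a^3/2)s_i^2+Ct_i^2$, and clearly $s_i^2\leq\kappa_i^2/a^2$. The sum of $E_i$ over these indices is therefore at least
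\[
-\frac a2\,\Q-\frac{C\,\Q}{\kappa_1^2Q^2}\,.
\]
Thus~\eqref{eq:second} becomes
\[
0\geq\lambda\kappa_1-\frac CQ+\Q\left(\frac a2-\frac C{\kappa_1^2Q^2}\right),
\]
which forces $\kappa_1Q\leq C$.
\end{proof}

\section*{Nomenclature}

\begin{description}
\item[$F$, $\Gamma_k$, $\kappa$] The curvature quotient, its cone of ellipticity and the principal curvatures, see~\eqref{eq:curv}--\eqref{eq:shape}.
\item[$\Ha^s$, $\dim_\Ha$] Hausdorff measure and Hausdorff dimension.
\item[$\Sigma_j(u)$, $p_j$] The flat sets and their optimal codimensions, see~\eqref{eq:pj}.
\item[$\gamma$] The gauge of Definition~\ref{D:gauge}.
\item[$\omega$, $\Lop$, $\T$, $\Q$] Geometric quantities on a smooth solution, see \S~\ref{A:dir}.
\end{description}

\end{document}
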